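\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\title{Shadows and ranks: short proofs from vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\rk}{\operatorname{rk}}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
Keevash extended Lov\'asz's form of the Kruskal-Katona theorem in two
directions, proving a stability theorem and a lower bound on the rank of
higher inclusion matrices. We give short, self-contained proofs of both.
The stability theorem comes from comparing every degree with a single
threshold, which also improves the error term from the square root of the
deficit to a linear function of it. The rank theorem comes from a quantity
that is monotone under deletion of a vertex of minimum degree. This removes
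the need for the rigidity lemma and the delicate binomial estimates of the
original proof.
\end{abstract}

\section{Introduction}

The minimum size of the shadow of a uniform hypergraph with a given number of
edges was determined by Kruskal \cite{Kr} and Katona \cite{Kat}. A convenient
weakening of their theorem, due to Lov\'asz \cite[Ex.~13.31]{Lo}, can be
phrased in terms of cliques.\footnote{An $r$-graph $G$ is a finite family of
$r$-sets, called edges, and $|G|$ is their number. The complete $r$-graph on
$m$ vertices is $K^r_m$, and $K^r_{r+1}(G)$ counts the copies of $K^r_{r+1}$
in $G$. For real $x$ we put $\binom{x}{r}=x(x-1)\cdots(x-r+1)/r!$.}
It says that if $G$ is an $r$-graph with $\binom{x}{r}$ edges, where
$x \ge r$ is real, then $K^r_{r+1}(G) \le \binom{x}{r+1}$, with equality only
for complete $r$-graphs. Keevash \cite{Ke} found a short double counting proof
of this bound, and went on to prove two new theorems extending it. Our aim is
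to simplify the proofs of these two theorems.

The first, which answered a question of Mubayi, is a stability theorem
\cite[Theorem 2]{Ke}. It states that for all $r$ and $\epsilon>0$ there is
$\delta>0$ such that, whenever $|G|=\binom{x}{r}$ and
$K^r_{r+1}(G) > (1-\delta)\binom{x}{r+1}$, some $\lceil x \rceil$ vertices
contain all but $\epsilon |G|$ of the edges. This is trivial for $r=1$. For
$r \ge 2$ we obtain it together with Lov\'asz's bound from one inequality.

\begin{theo} \label{stab}
Suppose $r \ge 2$ and $G$ is an $r$-graph with $\binom{x}{r}$ edges, where
$x \ge r$. Let $S$ consist of $\lceil x \rceil$ vertices of largest degree,
and let $\epsilon|G|$ be the number of edges not contained in $S$. Then
$$K^r_{r+1}(G) \le \left(1-\frac{\epsilon}{r(r-1)}\right)\binom{x}{r+1}.$$
\end{theo}

Thus one may take $\delta=\epsilon/(r(r-1))$, and a linear dependence is best
possible. In the quantitative version \cite[Theorem 9]{Ke}, $\delta$ is of
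order $\epsilon^2$ and $x$ must be bounded away from $r+1$. We recover all four
parts of that version in Corollary \ref{full}.

Our proof begins with Keevash's bound on the number of cliques through a
vertex, which we reprove. He then divides the vertices into classes by degree,
discards the atypical ones, applies Lov\'asz's theorem to what remains, and
adjusts the size of the resulting set. We replace all of these steps by the
short computation (\ref{key}) below.

There are several related later results. Keevash and Long \cite{KL} used
compressions to prove a sharp stability theorem for families much closer to
the extremum, with relative deficit at most a small multiple of $1/x$. Ellis,
Friedgut, Kindler and Yehudayoff \cite{EFKY} used entropy to prove linear
stability for the Loomis-Whitney inequality, which is a partite analogue.
Chao and Yu \cite{CY} gave an entropy proof of Lov\'asz's bound itself.

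The second theorem concerns the inclusion matrix $M^r_s(G)$. This has a row
for each edge $e$ and a column for each $s$-set $A$ of vertices, and the
corresponding entry is the indicator of $A \subset e$. Its rank over the reals
is a lower bound for the size of the $s$-shadow of $G$. In response to a
problem of Frankl and Tokushige \cite{FT}, Keevash proved the following
\cite[Theorem 5]{Ke}.

\begin{theo} \label{rank} {\bf (Keevash \cite{Ke})}
Given $r \ge s \ge 0$, there is $n_{r,s}$ such that every $r$-graph $G$ with
$\binom{x}{r} \ge n_{r,s}$ edges satisfies $\rk M^r_s(G) \ge \binom{x}{s}$.
When $r>s>0$, the inequality is strict unless $x$ is an integer and $G=K^r_x$.
\end{theo}

The bound can fail for small $r$-graphs, so an induction on the number of
vertices has no base case. Keevash deletes vertices of minimum degree and shows
that the gains from these deletions add up to a divergent series. For this he
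needs a rigidity lemma for inclusion matrices of nearly complete $r$-graphs,
and a defect form of a binomial inequality whose proof takes up most of an
appendix. The rigidity lemma was later sharpened by Grosu, Person and Szab\'o
\cite{GPS}, and the case $s=1$ had been solved exactly, by different methods,
by Ahlswede, Aydinian and Khachatrian \cite{AAK}. We know of no other proof of
Theorem \ref{rank} in general.

We also delete vertices of minimum degree, but we need neither ingredient. The
new point is to follow the ratio $x/n$, where $n$ is the number of vertices.
This ratio never decreases, as in the density argument of Katona, Nemetz and
Simonovits \cite{KNS}, and each deletion gains at least $(1-x/n)/r$. So either
the process reaches a small complete $r$-graph, which supplies the missing base
case, or every step gains a fixed positive amount.

Section 2 contains the two estimates that we use. We prove Theorem \ref{stab}
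in section 3 and Theorem \ref{rank} in section 4, and finish with some remarks.
We do not revisit the results of \cite{Ke} on intersecting families, which are
presented there as new approaches to a known stability theorem.

\medskip

\nib{Notation.} Isolated vertices affect neither clique counts nor ranks, and
we always discard them. Suppose $G$ has $n$ vertices and $\binom{x}{r}$ edges,
with $x \ge r$. Then $x \le n$, with equality exactly when $G$ is complete.
The link $L(v)$ of a vertex $v$ is the $(r-1)$-graph
$\{e \setminus \{v\}: v \in e \in G\}$, and $d(v)=|L(v)|$. Both proofs use the
normalised degrees
$$t_v = d(v) \Big/ \binom{x-1}{r-1}, \qquad \mbox{which satisfy} \qquad
\sum_v t_v = x.$$

\section{Two binomial estimates}

\begin{lemma} \label{ratio}
Suppose $k \ge 1$ is an integer, $k \le w \le y$, $k<y$ and
$\binom{w}{k}=t\binom{y}{k}$. Then
$$\binom{w}{k+1} \le t^{1+1/k}\binom{y}{k+1}, \qquad \mbox{and} \qquad
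t\binom{y}{i} \le t^{1/k}\binom{w}{i} \ \mbox{ for } 0 \le i<k.$$
\end{lemma}

\nib{Proof.} Let $q_j=(w-j)/(y-j)$, so that
$1 \ge q_0 \ge \cdots \ge q_k \ge 0$ and
$\binom{w}{i}=q_0 \cdots q_{i-1}\binom{y}{i}$ for $i \le k+1$. Since
$t=q_0 \cdots q_{k-1}$, we have $q_k \le q_{k-1} \le t^{1/k}$. This gives the
first inequality. It also gives the second, as
$t \le q_0 \cdots q_{i-1} \cdot q_{k-1}$ for $i<k$. \qed

\medskip

We will combine this with the tangent line bound
\begin{equation} \label{tangent}
1-t^{1/k} \ge (1-t)/k \qquad (t \ge 0).
\end{equation}
The next lemma is a concavity property, which for $j=r-1$ appears in
\cite[Section 2]{KL}.

\begin{lemma} \label{concave}
Suppose $1 \le j \le r$, $x \ge r+1$ and $0 \le t \le 1$. Define
$z \in [x-1,x]$ by $\binom{z}{r}=\binom{x}{r}-t\binom{x-1}{r-1}$. Then
$\binom{z}{j} \ge \binom{x}{j}-t\binom{x-1}{j-1}$.
\end{lemma}

\nib{Proof.} For $u \ge r$ put $a=\binom{u}{j}$ and write
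$\binom{u}{r}=aP(u)$, where $P(u)$ is a positive multiple of
$\prod_{i=j}^{r-1}(u-i)$. The derivative of $\binom{u}{r}$ with respect to $a$
is
$$P(u)+P'(u)\Big/\sum_{i=0}^{j-1}\frac{1}{u-i},$$
which is positive and non-decreasing in $u$. Hence $\binom{u}{j}$ is a concave
function of $\binom{u}{r}$. As
$\binom{z}{r}=(1-t)\binom{x}{r}+t\binom{x-1}{r}$, we get
$\binom{z}{j} \ge (1-t)\binom{x}{j}+t\binom{x-1}{j}$, which is the claim. \qed

\section{Stability for shadows}

\nib{Proof of Theorem \ref{stab}.} We use induction on $r$. All we need from
the previous case is Lov\'asz's bound for $(r-1)$-graphs, which is trivial when
$r-1=1$. If $x=r$ then both sides are zero, so assume $x>r$.

Let $c(v)$ count the copies of $K^r_{r+1}$ through $v$. Following \cite{Ke}, we
note that such a copy is determined by an edge that avoids $v$ and spans a
$K^{r-1}_r$ in $L(v)$. If $t_v \ge 1$, this gives
$c(v) \le |G|-d(v) \le \binom{x-1}{r}$. If $t_v \le 1$, write
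$d(v)=\binom{w}{r-1}$ with $r-1 \le w \le x-1$. Then induction and Lemma
\ref{ratio} give $c(v) \le \binom{w}{r} \le t_v^{r/(r-1)}\binom{x-1}{r}$. So in
both cases
\begin{equation} \label{vertex}
c(v) \le (t_v-\ell_v)\binom{x-1}{r}, \qquad \mbox{where} \qquad
\ell_v=t_v-\min\{1,t_v^{r/(r-1)}\} \ge 0.
\end{equation}
Summing over $v$ and using $x\binom{x-1}{r}=(r+1)\binom{x}{r+1}$, we obtain
\begin{equation} \label{loss}
K^r_{r+1}(G) \le \Big(1-\frac{1}{x}\sum_v \ell_v\Big)\binom{x}{r+1}.
\end{equation}
Also, (\ref{tangent}) shows that
\begin{equation} \label{quad}
(r-1)\ell_v \ge t_v(1-t_v) \qquad \mbox{whenever } t_v \le 1.
\end{equation}

Now let $\tau=\min_{v \in S} t_v$ and $\mu=\sum_{v \notin S} t_v$. Note that
$\tau \le x/|S| \le 1$. For $v \notin S$ we have $t_v \le \tau$, so
$(r-1)\ell_v \ge (1-\tau)t_v$. For $v \in S$ we have
$(r-1)\ell_v \ge \tau(1-t_v)$, by (\ref{quad}) if $t_v \le 1$ and trivially
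otherwise. Therefore
\begin{equation} \label{key}
(r-1)\sum_v \ell_v \ \ge\ (1-\tau)\mu+\tau\big(|S|-(x-\mu)\big) \ \ge\ \mu.
\end{equation}
Every edge not contained in $S$ has a vertex outside $S$, so
$\epsilon|G| \le \mu\binom{x-1}{r-1}=\mu r|G|/x$. Thus
$\mu \ge \epsilon x/r$, and the theorem follows from (\ref{loss}) and
(\ref{key}). \qed

\medskip

Equality in Lov\'asz's bound with $x>r$ forces every $\ell_v=0$. Then every
$t_v=1$, so $G$ has $x$ vertices and is complete.

Keevash's quantitative theorem also describes the degrees and locates the
cliques, and these statements can be read off from (\ref{loss}). His theorem is
contained in the following corollary, with $\gamma=\delta^{1/2}$. Indeed, he
assumes $x \ge (1+\eta)(r+1)$ and $\gamma<\eta/(6r)$ for some $0<\eta<1/2$, and
has the larger factor $10r(\eta^{-1}+1)\gamma$ in place of $r(r-1)\gamma^2$ in
part (i).

\begin{coro} \label{full}
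Suppose $r \ge 2$, $x \ge r+1$, $0<\gamma \le 1/(12r)$ and $G$ is an $r$-graph
with $|G|=\binom{x}{r}$ and $K^r_{r+1}(G)>(1-\gamma^2)\binom{x}{r+1}$. Then:

\noindent (i) Some $\lceil x \rceil$ vertices contain all but at most
$r(r-1)\gamma^2|G|$ edges.

\noindent (ii) At most $\gamma x$ vertices have degree above
$(1+\gamma)\binom{x-1}{r-1}$.

\noindent (iii) At most $\gamma x\binom{x-1}{r-1}$ edges contain a vertex of
degree below $\binom{(1-\gamma)(x-1)}{r-1}$.

\noindent (iv) Some set of fewer than $(1+3r\gamma)x$ vertices contains at
least $\binom{(1-4\gamma)x}{r+1}$ copies of $K^r_{r+1}$.
\end{coro}

\nib{Proof.} Part (i) is Theorem \ref{stab}. For the rest, (\ref{loss}) gives
$\sum_v \ell_v<\gamma^2x$. We also use
$\binom{\theta y}{k} \le \theta^k\binom{y}{k}$, which holds factor by factor
when $0<\theta \le 1$ and $\theta y \ge k-1$.

Each vertex in (ii) has $\ell_v>\gamma$, which proves (ii). Each vertex in
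(iii) has $t_v<(1-\gamma)^{r-1}$, and so $\ell_v>\gamma t_v$. The values $t_v$
of these vertices therefore sum to at most $\gamma x$, which proves (iii).

For (iv) take $C=\{v: t_v \ge 1/2\}$. By (\ref{quad}), $2(r-1)\ell_v$ is at
least $1-t_v$ for $v \in C$ and at least $t_v$ for $v \notin C$. The first
bound gives $|C| \le x+2(r-1)\gamma^2x<(1+3r\gamma)x$. The second, with
(\ref{vertex}), gives
$\sum_{v \notin C}c(v) \le 2(r^2-1)\gamma^2\binom{x}{r+1}$. So $C$ contains at
least $(1-2r^2\gamma^2)\binom{x}{r+1}$ copies of $K^r_{r+1}$. This suffices, as
$1-2r^2\gamma^2 \ge 1-r\gamma \ge (1+4r\gamma)^{-1} \ge (1-4\gamma)^{r+1}$.
\qed

\medskip

\nib{Remark.} To see that linear dependence is best possible, fix $r \ge 2$ and
$0<\epsilon<1$. Take $K^r_m$ together with a disjoint matching that makes up a
proportion $\epsilon+o(1)$ of all the edges, where $m \to \infty$. Any
$\lceil x \rceil$ vertices contain only $O(m)$ edges of the matching, so they
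miss at least $(\epsilon-o(1))|G|$ edges. On the other hand,
$K^r_{r+1}(G)/\binom{x}{r+1}$ tends to
$(1-\epsilon)^{(r+1)/r} \ge 1-(r+1)\epsilon/r$.

\section{Ranks of inclusion matrices}

We need the rank of a complete $r$-graph. This is classical, and we include a
standard argument.

\begin{lemma} \label{gottlieb} {\bf (Gottlieb \cite{Go})}
If $r \ge s \ge 0$ and $m \ge r+s$ then $\rk M^r_s(K^r_m)=\binom{m}{s}$.
\end{lemma}

\nib{Proof.} Suppose that real numbers $a_B$, indexed by $s$-sets, satisfy
$\sum_{B \subset e}a_B=0$ for all $r$-sets $e$. Fix an $s$-set $A$ and let
$h_j$ be the sum of the $a_B$ with $|B \cap A|=j$. For $0 \le i \le s$, add up
the equations with $|e \cap A|=i$. By symmetry the result is a linear relation
among $h_0,\dots,h_i$, in which $h_i$ has coefficient
$\binom{m-2s+i}{r-s}>0$. Hence $h_0=\cdots=h_s=0$, and $h_s=a_A$. \qed

\medskip

We prove Theorem \ref{rank} by induction on $s$. It is immediate for $s=0$ and
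for $s=r$, so fix $r>s>0$ and assume it for the pair $(r-1,s-1)$. Since $r>s$,
we can fix $X \ge r+s$ such that
\begin{equation} \label{X}
n_{r-1,s-1}\binom{x-1}{s-1} \le \frac12\binom{x-1}{r-1}
\qquad \mbox{for all } x \ge X.
\end{equation}
For an $r$-graph $G$ with $n$ vertices and $\binom{x}{r}$ edges, put
$$\sigma(G)=\rk M^r_s(G)-\binom{x}{s} \qquad \mbox{and} \qquad
\lambda(G)=x/n.$$
Recall that $\lambda(G) \le 1$, with equality exactly when $G$ is complete.

\begin{lemma} \label{step}
Suppose $|G|=\binom{x}{r}$ with $x \ge X+1$. Let $G'$ be obtained by deleting a
vertex $v$ of minimum degree, and write $|G'|=\binom{z}{r}$. Then
$x-1 \le z<x$,
$$\lambda(G') \ge \lambda(G) \qquad \mbox{and} \qquad
\sigma(G) \ge \sigma(G')+(1-\lambda(G))/r.$$
\end{lemma}

\nib{Proof.} Let $t=t_v$. Then $0<t \le x/n=\lambda(G) \le 1$ and
$\binom{z}{r}=\binom{x}{r}-t\binom{x-1}{r-1}$, so $x-1 \le z<x$. Lemma
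\ref{concave} with $j=1$ gives $z \ge x-t \ge (n-1)x/n$. As $G'$ has at most
$n-1$ vertices, $\lambda(G') \ge \lambda(G)$.

Let $\rho=\rk M^{r-1}_{s-1}(L(v))$, and note that $\rho \ge 1$. As in
\cite[Lemma 12]{Ke}, sort the rows and columns of $M^r_s(G)$ by whether they
contain $v$. The matrix is then block triangular, and up to zero columns its
diagonal blocks are $M^{r-1}_{s-1}(L(v))$ and $M^r_s(G')$. So
$\rk M^r_s(G) \ge \rk M^r_s(G')+\rho$, and Lemma \ref{concave} with $j=s$ gives
$$\sigma(G)-\sigma(G') \ge \rho-t\binom{x-1}{s-1}.$$
It remains to show that the right hand side is at least $(1-t)/r$.

If $d(v)<n_{r-1,s-1}$ then it is at least $1-1/2$ by (\ref{X}), which is
enough. Otherwise, write $d(v)=\binom{w}{r-1}$ with $r-1 \le w \le x-1$. The
induction hypothesis gives $\rho \ge \binom{w}{s-1}$, so
$t\binom{x-1}{s-1} \le t^{1/(r-1)}\rho$ by Lemma \ref{ratio}. By
(\ref{tangent}), the right hand side is then at least
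$(1-t^{1/(r-1)})\rho \ge (1-t)/(r-1)$. \qed

\medskip

\nib{Proof of Theorem \ref{rank}.} Let $|G|=\binom{x}{r}$ with $x \ge X+1$.
Apply Lemma \ref{step} for as long as possible, obtaining
$G=G_0,G_1,\dots,G_k=H$. Then $|H|=\binom{z}{r}$ with $X \le z<X+1$, the number
of steps satisfies $k>x-X-1 \ge 0$, and
$$\sigma(G) \ge \sigma(H)+\frac1r\sum_{i=0}^{k-1}(1-\lambda(G_i)), \qquad
\lambda(G_0) \le \cdots \le \lambda(G_k) \le 1.$$

If $H$ is complete then $\sigma(H)=0$ by Lemma \ref{gottlieb}. Hence
$\sigma(G) \ge (1-\lambda(G))/r \ge 0$, and $\sigma(G)=0$ only if $G$ is
complete.

If $H$ is not complete then $\lambda(H)<1$ and
$$\sigma(G) \ge \sigma(H)+(x-X-1)(1-\lambda(H))/r.$$
Since $|H|<\binom{X+1}{r}$, up to isomorphism $H$ belongs to a finite list that
depends only on $r$ and $s$. So $\sigma(G)>0$ once $x$ is large enough in terms
of $r$ and $s$. \qed

\section{Concluding remarks}

The only part of section 4 that depends on the field is Lemma \ref{gottlieb}.
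By a theorem of Wilson \cite{Wi}, that lemma remains true in characteristic $p$
provided that $p$ divides none of the numbers $\binom{r-i}{s-i}$ with
$0 \le i \le s$. This condition passes from $(r,s)$ to $(r-1,s-1)$, so our
argument proves Theorem \ref{rank} over all such fields.

We have not tried to optimise $n_{r,s}$. Some lower bound on $|G|$ is
necessary: as noted in \cite{Ke}, the incidence matrix of a $4$-cycle has rank
only $3$. Also, $K_{2,3}$ has $\binom{4}{2}$ edges and its incidence matrix has
rank $4$, so the description of equality fails at $r=2$, $x=4$. We do not know
whether $x>2r$ is always sufficient.

Finally, the best constant that can replace $r(r-1)$ in Theorem \ref{stab} is
at least $r/(r+1)$, by the remark in section 3. It would be interesting to find
its order of growth.

\end{document}
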